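\documentclass[11pt]{amsart}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Holomorphic discs and the canonical scattering diagram]{A short proof that holomorphic discs recover the canonical scattering diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bardwell-Evans, Cheung, Hong and Lin \cite{BCHL} that Lagrangian Floer theory of SYZ fibres in a log Calabi-Yau surface recovers the scattering diagrams of Gross-Pandharipande-Siebert \cite{GPS} and Gross-Hacking-Keel \cite{GHK}. Compactness of the disc moduli and the absence of extra incoming walls both follow from a single estimate, which comes from the Green function of the unit disc and the triangle inequality. No amoebas or tropical discs are needed.
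\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(Y,D)$ be a \emph{Looijenga pair}, that is, a smooth projective rational surface together with a singular nodal anticanonical curve. Gross-Hacking-Keel \cite{GHK} build its mirror from the \emph{canonical scattering diagram}, whose wall functions count rational curves meeting $D$ in one point. These curves stand in for the Maslov index zero discs of the SYZ picture. After blowing up nodes of $D$, which does not change $X=Y\setminus D$, the surface becomes a non-toric blowup $\widetilde Y\to\bar Y$ of a toric surface. The canonical diagram can then be read off from the diagram $\fD^{GPS}$ of Gross-Pandharipande-Siebert \cite{GPS}, which is generated by one line for each blown-up point.

On the symplectic side, the toric fibres that stay away from the blown-up points lift to Lagrangian tori in $X$, the \emph{admissible SYZ fibres}. Using Fukaya's trick \cite{F}, Lin \cite{L} showed how to record wall-crossing in such a family by a scattering diagram. Bardwell-Evans, Cheung, Hong and Lin \cite{BCHL} constructed this diagram $\fD^{LF}_\epsilon$ on $X$, for K\"ahler forms giving the exceptional curves area at most $\epsilon$. We give a new proof of their main result \cite[Theorems 1.1 and 5.4]{BCHL}. As in that paper, the blown-up points are generic and no positivity of $D$ is assumed.

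\begin{theorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:can}]\label{thm:intro}
On any bounded convex region and to any finite order, $\fD^{LF}_\epsilon$ agrees with $\fD^{GPS}$ once $\epsilon$ is small enough. Consequently the Floer theory of the admissible SYZ fibres determines the canonical scattering diagram of $(Y,D)$.
\end{theorem}

There are two difficulties. First, $X$ is not complete, so discs could escape to $D$. Second, a consistent diagram is determined by the walls that come in from infinity, and one must show that the initial lines are the only such walls. In \cite{BCHL} both are treated by doubling a disc to a rational curve. Compactness is deduced from a properness theorem of \cite{GPS}. For the incoming walls, the Ronkin function of the double gives the spine of its amoeba, the spine is modified to a tree and cut in half, and the resulting tropical discs are controlled by a tropical form of Gromov compactness.

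Our observation is that the two difficulties are the same. Suppose a disc with boundary on the fibre over $u\in\R^2$ meets the exceptional curves at points $a,b,\dots$ of its domain. Then
\begin{equation}\label{eq:intro}
 m_a\wedge u+\sum_{b\ne a}(m_a\wedge m_b)\log\rho(a,b)=c_a\qquad\text{for every }a,
\end{equation}
where $\rho$ is the pseudo-hyperbolic distance and $m_a\wedge(\cdot)=c_a$ is the equation of the initial line belonging to $a$. Moving $u$ backwards along a wall has the same effect on \eqref{eq:intro} as multiplying $\rho$ by a small constant. So in both situations, points on different exceptional curves would have to collide in a sequence of metrics satisfying \eqref{eq:intro}. A short induction on finite metric spaces, Lemma \ref{lem:metric}, rules this out.

Several ingredients are due to others. The overall plan, including the use of Auroux's local model \cite{A} for the initial walls, is that of \cite{BCHL}, although none of the lemmas proved there is used. Formula \eqref{eq:green} is the modulus of the Blaschke product formula of Cho-Oh \cite{CO}. The sum of the equations \eqref{eq:intro} is a form of Weil reciprocity, known in tropical geometry as the Menelaus condition \cite{M}. The system itself resembles Denef's equations for multi-centred bound states \cite{De}, and following a wall backwards is the attractor flow idea, which is also used in \cite{L}. Other correspondences between holomorphic and tropical discs appear in Nishinou \cite{N} and Hong-Lin-Zhao \cite{HLZ} for toric varieties, and in Venugopalan-Woodward \cite{VW} for disc potentials of almost toric manifolds. The construction of $\fD^{LF}$ from compact moduli spaces and the algebro-geometric comparison of $\fD^{GPS}$ with the canonical diagram are quoted from the literature, as they are in \cite{BCHL}.

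Section \ref{sec:prelim} fixes the setting and states the quoted results. The estimate is proved in Section \ref{sec:discs}. In Section \ref{sec:wall} we deduce compactness and compute the initial walls, and in Section \ref{sec:compare} we compare the two diagrams.

\subsection*{Notation}
\begin{enumerate}
\item[$\bullet$] $M\cong\Z^2$ is a lattice with dual $N$ and determinant $\wedge$. The smooth projective toric surface $\bar Y$ has fan $\Sigma\subseteq M_\R$, boundary $\bar D$ and open torus $\bT$, with characters $\chi^n$ for $n\in N$.
\item[$\bullet$] $\Log\colon\bT\to M_\R$ is defined by $\langle n,\Log\rangle=\log|\chi^n|$, and $L_u=\Log^{-1}(u)$.
\item[$\bullet$] $\Delta$ is the closed unit disc, and $\rho(\zeta,a)=|\zeta-a|/|1-\bar a\zeta|$. On the interior of $\Delta$ this is a metric bounded by $1$, see \cite[Section I.1]{Ga}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

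\subsection{Toric models}\label{subsec:model}
By \cite[Proposition 1.3]{GHK}, some toric blowup $(\widetilde Y,\widetilde D)$ of $(Y,D)$ is a non-toric blowup $\pi\colon\widetilde Y\to\bar Y$, with $\widetilde D$ the proper transform of $\bar D$. The canonical diagram is deformation invariant. So, following \cite[Sections 2.3 and 2.4]{BCHL}, we take the centres to be distinct generic points $q_1,\dots,q_r$ of the smooth locus of $\bar D$. Let $E_i$ be the exceptional curves. Then $X=\widetilde Y\setminus\widetilde D$ is the disjoint union of $\bT$ and the affine lines $E_i^\circ=E_i\cap X$.

Let $m_i\in M$ generate the ray of the component of $\bar D$ containing $q_i$. Put $n_i=m_i\wedge(\cdot)\in N$ and $c_i=\log|\chi^{n_i}(q_i)|$. On $X$ we have
\begin{equation}\label{eq:div}
 \operatorname{div}\chi^n=\sum_i\langle n,m_i\rangle E_i^\circ,\qquad \log|\chi^{n_i}|=c_i\ \text{ on }E_i^\circ .
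\end{equation}
For a fixed $i$, choose a toric chart $\C^2$ of $\bar Y$ with coordinates $x=\chi^{n_i}$ and $y$ in which $q_i=(\xi,0)$. Then $X_i:=\bT\cup E_i^\circ$ is the complement of $\{x=0\}$ in
\begin{equation}\label{eq:local}
 Z_i=\{(x,y,w)\in\C^3\mid x-\xi=yw\}\cong\C^2 .
\end{equation}
The form $d\log x\wedge d\log y=x^{-1}dw\wedge dy$ has constant phase on each $L_u$. Hence discs in $X$ have Maslov index zero, and the Maslov index of a disc in $Z_i$ is twice its intersection number with $\{x=0\}$.

Since $\bT$ retracts onto $L_u$, the Thom isomorphism shows that $H_2(X,L_u)$ has a basis $\gamma_1,\dots,\gamma_r$ with $\gamma_i\cdot E_j=\delta_{ij}$ and $\partial\gamma_i=m_i$. Classes of holomorphic discs lie in $P=\bigoplus_i\Z_{\ge0}\gamma_i$. For $\gamma=\sum p_i\gamma_i\in P$ put
\[
 |\gamma|=\sum p_i,\qquad m_\gamma=\sum p_im_i,\qquad c_\gamma=\sum p_ic_i,\qquad
 \ell_\gamma=\{u\in M_\R\mid m_\gamma\wedge u=c_\gamma\}.
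\]
We call $\gamma$ \emph{initial} if it is a multiple of some $\gamma_i$, and write $\ell_i=\ell_{\gamma_i}$.

Genericity is imposed in \cite{BCHL} to keep scattered rays off the initial lines. We use it in the following numerical form, for all $i$:
\begin{equation}\label{eq:G}
 \text{if $\gamma\in P$ and $(m_\gamma,c_\gamma)\in\R\cdot(m_i,c_i)$, then $\gamma\in\Z_{\ge0}\gamma_i$.}\tag{G}
\end{equation}
This holds, for instance, whenever $c_1,\dots,c_r$ are linearly independent over $\Q$. It implies that $(m_\gamma,c_\gamma)\ne0$ for $\gamma\neq0$. Thus for $\gamma\ne0$ the set $\ell_\gamma$ is a line parallel to $m_\gamma$ if $m_\gamma\ne0$, and is empty otherwise.

\subsection{Scattering diagrams}
We follow the conventions of \cite[Section 1]{GPS}, over $\C[[t_1,\dots,t_r]]$ with maximal ideal $\fm$. Write $z^\gamma=\prod_i(t_iz^{m_i})^{p_i}$. A path crossing a wall with function $f$ acts by $z^m\mapsto z^mf^{\langle n,m\rangle}$, where $n\in N$ is the primitive normal that is positive on the velocity of the path. A diagram on a convex open set $B\subseteq M_\R$ is \emph{consistent} if loops act trivially.

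We call a diagram \emph{graded} if each wall lies in a line $\ell$ and the logarithm of its function is a series in the $z^\gamma$ with $\ell_\gamma=\ell$. A point $u$ of one of the countably many lines $\ell_\gamma$ is \emph{general} if it lies on no other. The product of the wall functions at such a point has the form $\exp\sum_\gamma h_\gamma(u)z^\gamma$, and these \emph{coefficients} $h_\gamma(u)$ determine the diagram up to equivalence. The next lemma is the usual uniqueness argument, compare \cite{KS} and \cite[Theorem 1.4]{GPS}.

\begin{lemma}\label{lem:unique}
Let two consistent graded diagrams on $B$ have coefficients $h_\gamma$ and $h'_\gamma$. Suppose that for every $\gamma$ with $|\gamma|\le k$ and $m_\gamma\ne0$, we have $h_\gamma=h'_\gamma$ at one general point of $\ell_\gamma\cap B$. Then the diagrams agree modulo $\fm^{k+1}$.
\end{lemma}

\begin{proof}
By induction they agree modulo $\fm^k$. Modulo $\fm^{k+1}$, the two actions of a crossing at $u$ then differ by the factor $1+\sum_{|\alpha|=k}(h_\alpha-h'_\alpha)(u)z^\alpha\partial_n$, where $\partial_nz^m=\langle n,m\rangle z^m$. This factor commutes with all wall-crossing automorphisms. By consistency, the derivations appearing in it sum to zero along any loop. Given $\gamma$ with $|\gamma|=k$, take a loop that crosses $\ell_\gamma$ exactly twice, at prescribed general points $u$ and $u'$. The two normals are opposite, so the $z^\gamma$-term gives $(h_\gamma-h'_\gamma)(u)=(h_\gamma-h'_\gamma)(u')$. Hence $h_\gamma-h'_\gamma$ is constant along $\ell_\gamma\cap B$, and so is zero.
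\end{proof}

\subsection{The diagrams of Gross-Pandharipande-Siebert and Gross-Hacking-Keel}\label{subsec:GPS}
The consistent diagram $\fD^{GPS}$ is obtained from the lines $(\ell_i,1+z^{\gamma_i})$ by adding rays \cite[Theorem 1.4]{GPS}. In that construction each new ray has the form $(u+\R_{\ge0}m_\gamma,\,1+cz^\gamma)$, where $\gamma$ is a sum of classes of walls through $u$. The equation of $\ell_\gamma$ is additive in $\gamma$, so $\fD^{GPS}$ is graded. Setting $t_j=0$ for $j\ne i$ leaves a single line, which is already consistent, so no new ray has an initial class. Finally, only finitely many rays contribute to a given class. Therefore
\begin{equation}\label{eq:GPS}
\begin{aligned}
 h^{GPS}_{p\gamma_i}&=(-1)^{p-1}/p&&\text{along all of $\ell_i$,}\\
 h^{GPS}_\gamma&=0&&\text{far out on $\ell_\gamma$ in the direction $-m_\gamma$, if $\gamma$ is not initial.}
\end{aligned}
\end{equation}
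Far out in the direction $+m_\gamma$, the coefficient $h_\gamma^{GPS}$ takes a constant value $h_\gamma^+$. These values are the outgoing coefficients of the asymptotic diagram.

Write $m_\gamma=-k_\gamma\bar m_\gamma$ with $\bar m_\gamma$ primitive and $k_\gamma>0$. Expanding $\bar m_\gamma$ in the generators of a cone of $\Sigma$ containing it turns $\sum p_im_i+k_\gamma\bar m_\gamma=0$ into a relation among the generators of $\Sigma$. Let $\bar\beta_\gamma\in H_2(\bar Y)$ be the class whose intersection numbers with the toric divisors are the coefficients of this relation, and put $\beta_\gamma=\pi^*\bar\beta_\gamma-\sum p_i[E_i]$. Let $N_\gamma$ be the relative Gromov-Witten invariant counting rational curves in this class that meet the boundary once, with contact order $k_\gamma$ along the divisor of the ray $\R_{\ge0}\bar m_\gamma$. This divisor is added by a toric blowup if necessary.

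\begin{theorem}[{\cite[Theorem 5.4]{GPS}, \cite[Section 3.4]{GHK}}]\label{thm:GHK}
We have $h_\gamma^+=k_\gamma N_\gamma$. Identify the cones of the affine manifold of $(\widetilde Y,\widetilde D)$ with those of $\Sigma$, and write $\mathsf x^{m}$ for its local monomials. Then the canonical scattering diagram carries, on the ray with primitive generator $\bar m$, the function
\begin{equation}\label{eq:can}
 \prod_{i\,:\,m_i=\bar m}\bigl(1+z^{[E_i]}\mathsf x^{-\bar m}\bigr)\cdot
 \exp\Bigl(\sum_{\gamma\,:\,\bar m_\gamma=\bar m}h_\gamma^+\,z^{\beta_\gamma}\mathsf x^{-k_\gamma\bar m}\Bigr).
\end{equation}
The canonical diagram of $(Y,D)$ is obtained by pushing the curve classes forward to $Y$.
\end{theorem}

\subsection{Lagrangian Floer theory}
Fukaya's trick turns a path of Lagrangian fibres into a pseudo-isotopy of $A_\infty$-algebras, and hence into a change of mirror coordinates. We use the following summary of the constructions of Fukaya \cite{F} and Lin \cite{L}, which is what defines $\fD^{LF}$. See also \cite{T,Y} and the review in \cite[Section 2.5.2]{BCHL}. Tori carry the translation-invariant spin structure. The constructions are graded by relative classes, and we write $z^\gamma$ for the weight $T^{\omega(\gamma)}z^{\partial\gamma}$, where $T$ is the Novikov parameter.

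\begin{theorem}[\cite{F,L}]\label{thm:floer}
Let $L_u$, $u\in B$, be the fibres of a smooth Lagrangian torus fibration on an open subset of a K\"ahler surface, with $B\subseteq\R^2$ convex and open. Assume that
\begin{enumerate}
\item[(1)] the stable discs of a fixed class with boundary on fibres over a compact subset of $B$ form a compact space;
\item[(2)] no stable disc has negative Maslov index;
\item[(3)] the fibres bounding Maslov index zero discs of a fixed class $\gamma\neq0$ lie over a line parallel to $\partial\gamma$.
\end{enumerate}
Then the coordinate changes are the path-ordered products of a consistent scattering diagram $\fD^{LF}$ on $B$, with the following properties.
\begin{enumerate}
\item[(a)] At a general point $u$ of a wall, the wall function is $\exp\sum_\gamma h^{LF}_\gamma(u)z^\gamma$. The number $h^{LF}_\gamma(u)$ is computed from the Maslov index zero discs on $L_u$ that occur in collections of total class $\gamma$. It depends only on a neighbourhood of $L_u$ and these discs, and it vanishes if there is no such collection.
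\item[(b)] The product along a path carries the superpotential of the first fibre to that of the last. For a fibre bounding no Maslov index zero discs, the superpotential is $\sum n_\beta z^\beta$, where $n_\beta$ counts the Maslov index two discs of class $\beta$ through a generic point of the fibre.
\end{enumerate}
\end{theorem}

Up to sign conventions, $h^{LF}_\gamma(u)/k_\gamma$ is Lin's open Gromov-Witten invariant of $\gamma$.

\section{Holomorphic discs in non-toric blowups}\label{sec:discs}

This section involves only the complex structure of $X$, and $u\in M_\R$ is arbitrary.

\subsection{The balancing equations}
A \emph{labelled set} is a finite set $S$ in which each element $a$ has a label $i(a)\in\{1,\dots,r\}$ and a multiplicity $p_a\in\Z_{>0}$. Put $m_a=p_am_{i(a)}$ and $c_a=p_ac_{i(a)}$. For $A\subseteq S$, let $m_A$ and $c_A$ be the corresponding sums over $A$.

A \emph{configuration} on $L_u$ is a finite collection $f$ of non-constant holomorphic discs $(\Delta,\partial\Delta)\to(X,L_u)$, regarded as a map from the disjoint union of their domains. Its class $\gamma$ is the sum of their classes. The set $S_f=f^{-1}(\bigcup E_i)$ is labelled by the curve that is met and by the intersection multiplicity, so $m_{S_f}=m_\gamma$ and $c_{S_f}=c_\gamma$. We extend $\rho$ by setting $\rho=1$ between points of different discs. It remains a metric on $S_f$.

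\begin{lemma}\label{lem:balance}
A configuration $f$ on $L_u$ satisfies
\begin{gather}
 \Log f(\zeta)=u+\sum_{b\in S_f}m_b\log\rho(\zeta,b)\qquad(\zeta\notin S_f),\label{eq:green}\\
 m_a\wedge u+\sum_{b\ne a}(m_a\wedge m_b)\log\rho(a,b)=c_a\qquad(a\in S_f).\label{eq:balance}
\end{gather}
In particular $u\in\ell_\gamma$, where $\gamma$ is the class of $f$. Moreover, $X$ contains no non-constant holomorphic spheres.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, the difference of the two sides of \eqref{eq:green} extends harmonically over $S_f$. It vanishes on the boundary, so it is zero. Now apply $m_a\wedge(\cdot)$ to \eqref{eq:green}. The term $b=a$ drops out, and the left side tends to $c_a$ as $\zeta\to a$, again by \eqref{eq:div}. This is \eqref{eq:balance}. Summing over $a$, the terms for $(a,b)$ and $(b,a)$ cancel, which leaves $m_\gamma\wedge u=c_\gamma$.

A non-constant sphere $f$ lies neither in $\bT$ nor in any $E_i^\circ$. So $S_f$ is finite and non-empty, and $m_{S_f}=0$ because principal divisors have degree zero. Choose a coordinate with $f(\infty)\in\bT$. Then \eqref{eq:green} and \eqref{eq:balance} hold with $u=\Log f(\infty)$ and $\rho(\zeta,b)=|\zeta-b|$. Summing gives $c_{S_f}=0$, contrary to \eqref{eq:G}.
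\end{proof}

\subsection{Separation of the intersection points}
The key estimate is the following.

\begin{prop}\label{prop:sep}
For each $\gamma\in P$ and each compact $K\subseteq M_\R$ there is $\delta>0$ with the following property. If $f$ is a configuration of class $\gamma$ on $L_{v-sm_\gamma}$, with $v\in K$ and $s\ge0$, then
\[
 e^{-s}\rho(a,b)\ge\delta\qquad\text{for all $a,b\in S_f$ with different labels.}
\]
\end{prop}

We will deduce it from a lemma about finite metric spaces. A sequence of metrics $d_\nu$ on a labelled set $S$ is \emph{balanced at} $v\in M_\R$ if
\begin{equation}\label{eq:seq}
 m_a\wedge v+\sum_{b\ne a}(m_a\wedge m_b)\log d_\nu(a,b)\longrightarrow c_a\qquad\text{for every }a\in S.
\end{equation}
Suppose in addition that $\sigma_\nu>0$ and that $d_\nu/\sigma_\nu$ converges to a pseudo-metric $d$. The relation $d(a,b)=0$ divides $S$ into \emph{blocks}. If $A$ is a block and $b\notin A$, then $d(a,b)$ is positive, and by the triangle inequality it is independent of $a\in A$. Call it $d(A,b)$ and put
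\[
 v_A=v+\sum_{b\notin A}m_b\log d(A,b).
\]
Substituting $\log d_\nu=\log\sigma_\nu+\log(d_\nu/\sigma_\nu)$ in \eqref{eq:seq} gives, for every $a\in A$,
\begin{equation}\label{eq:block}
 m_a\wedge\bigl(v_A+m_S\log\sigma_\nu\bigr)+\sum_{b\in A\setminus\{a\}}(m_a\wedge m_b)\log\frac{d_\nu(a,b)}{\sigma_\nu}\longrightarrow c_a .
\end{equation}

\begin{lemma}\label{lem:metric}
If a labelled set $S$ carries a balanced sequence of metrics whose diameters tend to zero, then all its elements have the same label.
\end{lemma}

\begin{proof}
We use induction on $|S|$, and may assume $|S|\ge2$. Let $d_\nu$ be balanced at $v$. Summing \eqref{eq:seq} over $S$ gives $m_S\wedge v=c_S$, so $m_S\ne0$ by \eqref{eq:G}.

Let $\sigma_\nu\to0$ be the diameter of $d_\nu$. Pass to a subsequence along which $d_\nu/\sigma_\nu$ converges. The limit has diameter $1$, so every block is a proper subset of $S$. Summing \eqref{eq:block} over a block $A$ gives
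\[
 m_A\wedge v_A+(m_A\wedge m_S)\log\sigma_\nu\longrightarrow c_A .
\]
Since $\log\sigma_\nu\to-\infty$, we get $m_A\wedge m_S=0$ and $m_A\wedge v_A=c_A$. This holds for every block. The vector $v_A-v$ is a combination of the vectors $m_{A'}$ of the other blocks, so it too is parallel to $m_S$. Hence $m_A\wedge v=c_A$.

The vectors $m_A$ are real multiples of $m_S$ with sum $m_S$. So for some block $A$ we have $m_S=\kappa m_A$ with $\kappa>0$, and then $c_S=m_S\wedge v=\kappa c_A$. For this block, \eqref{eq:block} says exactly that the metrics
\[
 \sigma_\nu^{\kappa}\cdot(d_\nu/\sigma_\nu)|_A
\]
are balanced at $v_A$. Their diameters are at most $\sigma_\nu^\kappa\to0$. By induction, all elements of $A$ have one label $i$. Thus $(m_S,c_S)=\kappa(m_A,c_A)$ is a multiple of $(m_i,c_i)$, and by \eqref{eq:G} every element of $S$ has label $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
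Suppose that $(f_\nu,v_\nu,s_\nu)$ is a sequence of counterexamples with $\delta\to0$. There are only finitely many labelled sets of total class $\gamma$. After passing to a subsequence, we may therefore identify every $S_{f_\nu}$ with one labelled set $S$. We may also assume that $v_\nu\to v$, and that the metrics $d_\nu=e^{-s_\nu}\rho\le1$ on $S$ converge to a pseudo-metric with a block $A$ containing two different labels.

Since $m_\gamma=\sum_b m_b$, equation \eqref{eq:balance} at $u=v_\nu-s_\nu m_\gamma$ reads
\[
 m_a\wedge v_\nu+\sum_{b\neq a}(m_a\wedge m_b)\log d_\nu(a,b)=c_a .
\]
So $d_\nu$ is balanced at $v$. By \eqref{eq:block} with $\sigma_\nu=1$, the restrictions $d_\nu|_A$ are balanced at $v_A$. Their diameters tend to zero, which contradicts Lemma \ref{lem:metric}.
\end{proof}

\begin{corollary}\label{cor:incoming}
Let $\gamma$ be a non-initial class with $m_\gamma\neq0$. If $u\in\ell_\gamma$ is far enough out in the direction $-m_\gamma$, then there is no configuration of class $\gamma$ on $L_u$.
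\end{corollary}

\begin{proof}
Fix $v\in\ell_\gamma$ and take $K=\{v\}$. A configuration $f$ of class $\gamma$ has two different labels in $S_f$. Since $\rho\le1$, it can lie on $L_{v-sm_\gamma}$ with $s\geq0$ only if $e^{-s}\ge\delta$.
\end{proof}

\section{Admissible SYZ fibres and wall-crossing}\label{sec:wall}

Fix a K\"ahler form $\bar\omega$ on $\bar Y$ invariant under the compact torus. For small $\epsilon>0$, let $\omega_\epsilon$ be any K\"ahler form on $\widetilde Y$ such that $\omega_\epsilon(E_i)\le\epsilon$ and $\omega_\epsilon=\pi^*\bar\omega$ away from disjoint closed neighbourhoods of the $E_i$. We require these neighbourhoods to shrink to the $E_i$ as $\epsilon\to0$. Such forms are standard \cite[Section 1.4]{GH}, and they include those used in \cite{BCHL}.

A torus $L_u$ disjoint from the neighbourhoods is Lagrangian, and is called \emph{admissible}. Let $B_\epsilon$ be the set of such $u$. Every bounded subset of $M_\R$ lies in $B_\epsilon$ for small $\epsilon$. We will not need to extend the fibration beyond the admissible fibres.

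\subsection{Compactness of the moduli spaces}

\begin{lemma}\label{lem:compact}
For $\gamma\in P$ and compact $K\subseteq M_\R$, all holomorphic discs in $X$ of class $\gamma$ with boundary on fibres over $K$ lie in one compact subset of $X$.
\end{lemma}

\begin{proof}
Any interior point of $\Delta$ can be moved to $0$ by an automorphism. So it suffices to show that, for any sequence $f_\nu$ of such discs, $f_\nu(0)$ has a subsequence converging in $X$. We may identify the labelled sets $S_{f_\nu}$ with one another and assume that each of their points converges in $\Delta$. By Proposition \ref{prop:sep} with $s=0$, the points converging to $0$ all have the same label $i$. If there are none, choose any $i$.

Take $0<\eta<1$ smaller than the modulus of every non-zero limit point. For large $\nu$, the map $f_\nu$ sends $\{|\zeta|\le\eta\}$ into $X_i$. By \eqref{eq:green}, it sends the circle $\{|\zeta|=\eta\}$ into a fixed compact subset of $\bT$. The functions $x,x^{-1},y,w$ of \eqref{eq:local} are therefore uniformly bounded on the image of the circle, and by the maximum principle they are bounded at $f_\nu(0)$. They embed $X_i$ as a closed subset of $\C^4$, so a subsequence of $f_\nu(0)$ converges in $X_i$.
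\end{proof}

\begin{corollary}\label{cor:LF}
The admissible fibres define a consistent graded scattering diagram $\fD^{LF}_\epsilon$ on every convex open subset of $B_\epsilon$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:balance} there are no spheres in $X$. So each component of a stable disc of class $\gamma$ is constant or is a disc of class $\alpha$ with $\alpha,\gamma-\alpha\in P$. There are finitely many such $\alpha$. By Lemma \ref{lem:compact}, the stable discs of class $\gamma$ over a compact set stay in a compact subset of $X$. Gromov compactness in $\widetilde Y$ now gives condition (1) of Theorem \ref{thm:floer}. Condition (2) holds because all Maslov indices vanish. Condition (3) and the grading follow from Lemma \ref{lem:balance} and Theorem \ref{thm:floer}(a).
\end{proof}

\subsection{The initial wall functions}
The following computation is essentially Auroux's \cite[Section 3.1]{A}, used in the same way as in \cite[Lemma 4.10]{BCHL}.

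\begin{lemma}\label{lem:initial}
Let $u$ be a general point of $\ell_i$. For small $\epsilon$, the coefficients of $\fD^{LF}_\epsilon$ satisfy $h^{LF}_{p\gamma_i}(u)=(-1)^{p-1}/p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
A disc whose class is a multiple of $\gamma_i$ misses the other exceptional curves, so it lies in $X_i$. By \eqref{eq:green}, $x$ is constant on it. It therefore covers the disc in $\{x=\xi,\ w=0\}$ bounded by $L_u$. The surface $Z_i$ is open in the blowup of $\bar Y$ at $q_i$ alone. Give it the form equal to $\omega_\epsilon$ near $E_i$ and to $\bar\omega$ elsewhere. For small $\epsilon$, the K\"ahler surfaces $X$ and $Z_i$ then coincide near $L_u$ and this disc. Theorem \ref{thm:floer} applies to $Z_i\cong\C^2$, with compactness given by the maximum principle. By part (a), we may compute in $Z_i$, where $\ell_i$ is the only wall.

Consider a nearby fibre $\{|x|=R,\ |y|=R'\}$ with $R\ne|\xi|$. It bounds no non-constant disc of Maslov index zero. A disc of Maslov index two can be parametrized so that $x=R\zeta$. Then $y/R'$ is a Blaschke product whose zeros are among those of $yw=R\zeta-\xi$. The possibilities are
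\[
 y=R'e^{\sqrt{-1}\theta},\qquad\text{and, only if $R>|\xi|$,}\qquad
 y=R'e^{\sqrt{-1}\theta}\,\frac{\zeta-a}{1-\bar a\zeta}\quad\text{with } a=\xi/R.
\]
These families have classes $\beta$ and $\beta+\gamma_i$, where $\langle n_i,\partial\beta\rangle=1$. Each has exactly one disc through every point of the fibre.

Along any of these discs, the vector field $y\partial_y-w\partial_w$ trivializes $\ker dx$, and the quotient of the tangent bundle by $\ker dx$ is $T\Delta$. Both identifications respect the translation-invariant framing of the fibre. So the linearized problem is always an extension of the standard Maslov index two problem on $\Delta$ by the trivial one. Hence all the discs are regular and count with the same sign.

Up to that sign, the superpotential is $z^\beta$ for $R<|\xi|$ and $z^\beta(1+z^{\gamma_i})$ for $R>|\xi|$. Crossing $\ell_i$ in the direction of increasing $R$ has normal $n_i$, so it multiplies $z^\beta$ by the wall function. By Theorem \ref{thm:floer}(b), this function is $1+z^{\gamma_i}$. Taking its logarithm proves the lemma.
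\end{proof}

\section{Comparison of $\fD^{LF}$ with $\fD^{GPS}$}\label{sec:compare}

We can now prove the main theorem. Its second part is the formulation in \cite[Theorem 5.4]{BCHL}.

\begin{theorem}\label{thm:main}
Identify $t_iz^{m_i}$ with $T^{\omega_\epsilon(\gamma_i)}z^{\partial\gamma_i}$.
\begin{enumerate}
\item For every $k$ and every bounded convex open set $B\subseteq M_\R$, the diagrams $\fD^{LF}_\epsilon$ and $\fD^{GPS}$ agree on $B$ modulo $\fm^{k+1}$ for all small $\epsilon$.
\item There are numbers $\lambda=\lambda(\epsilon)\to\infty$ and bounded convex sets $B_{\lambda,\epsilon}\subseteq B_\epsilon$, exhausting $M_\R$ as $\epsilon\to0$, such that $\fD^{LF}_\epsilon$ and $\fD^{GPS}$ agree on $B_{\lambda,\epsilon}$ modulo $T^\lambda$. In particular,
\[
 \lim_{\epsilon\to0}\ \fD^{LF}_\epsilon\,(\mathrm{mod}\ T^\lambda)\big|_{B_{\lambda,\epsilon}}=\fD^{GPS}.
\]
\end{enumerate}
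\end{theorem}

\begin{proof}
(1) For each of the finitely many $\gamma$ with $|\gamma|\le k$ and $m_\gamma\ne0$, choose a general point $u_\gamma\in\ell_\gamma$. If $\gamma$ is not initial, take it so far out in the direction $-m_\gamma$ that both \eqref{eq:GPS} and Corollary \ref{cor:incoming} apply. These choices do not depend on $\epsilon$. Enlarge $B$ to a ball containing all the $u_\gamma$, and take $\epsilon$ so small that $B\subseteq B_\epsilon$ and Lemma \ref{lem:initial} applies at $u_\gamma$ for each initial $\gamma$.

For initial $\gamma$, that lemma and \eqref{eq:GPS} give $h^{LF}_\gamma(u_\gamma)=h^{GPS}_\gamma(u_\gamma)$. For the other classes both numbers are zero, by Corollary \ref{cor:incoming}, Theorem \ref{thm:floer}(a) and \eqref{eq:GPS}. Both diagrams are consistent and graded, so Lemma \ref{lem:unique} finishes the proof.

(2) Let $B(j)$ be the open ball of radius $j\in\Z_{>0}$ about the origin. For $u\in B(j)$ and small $\epsilon$, the area of $\gamma_i$ is $A_i(u)-\omega_\epsilon(E_i)$. Here $A_i(u)$ is the $\bar\omega$-area of a basic toric disc for the ray of $m_i$, a positive continuous function of $u$. So there is $\hbar_j>0$ such that all $\gamma_i$ have area at least $\hbar_j$ over $B(j)$ for small $\epsilon$. Classes of area less than $j$ then have $|\gamma|<j/\hbar_j$. By (1), there is $\epsilon_j>0$ such that for $\epsilon\le\epsilon_j$ we have $B(j)\subseteq B_\epsilon$ and the diagrams agree on $B(j)$ modulo $T^j$. Choose the $\epsilon_j$ strictly decreasing to zero, and put $\lambda(\epsilon)=j$ and $B_{\lambda,\epsilon}=B(j)$ for $\epsilon_{j+1}<\epsilon\le\epsilon_j$.
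\end{proof}

The next corollary completes the proof of Theorem \ref{thm:intro}. It also gives the equality of open and log Gromov-Witten invariants, compare \cite[Corollary 5.5]{BCHL}.

\begin{corollary}\label{cor:can}
Let $m_\gamma\ne0$, and let $u\in\ell_\gamma$ be a general point far enough out in the direction $m_\gamma$. For all small $\epsilon$,
\[
 h^{LF}_\gamma(u)=h_\gamma^+=k_\gamma N_\gamma .
\]
Hence the canonical scattering diagram of $(Y,D)$ is obtained by inserting Floer-theoretic coefficients of admissible fibres into \eqref{eq:can} and pushing the curve classes forward to $Y$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}(1) with $k=|\gamma|$ to a ball containing $u$, and then Theorem \ref{thm:GHK}.
\end{proof}

\end{document}
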